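\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\bx}{\operatorname{box}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\near}[1]{\sqsubseteq_{#1}}

\title{How far to walk to meet asynchronously in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two mobile agents with distinct labels start at an unknown distance $D$ in the plane and must come within distance 1 of each other. They share a compass and a unit of length. Each agent chooses its route, and an adversary controls its speed. How far must they walk? The known bounds were $\Omega(D^2)$ and a polynomial of high degree. We show that the answer is $D^4$, up to logarithmic factors. We give a deterministic algorithm of cost $O(D^4\log^4D)$ for fixed labels, and of cost $(D\ell)^4$ times a polylogarithmic factor when the smaller label has $\ell$ bits. On the other hand, for every algorithm and among any three labels, there are two for which the cost is $\Omega(D^4/\log^4D)$, for almost all starting positions. The same bounds hold for exact rendezvous in the infinite oriented grid. Agents that know their own coordinates can meet at nearly quadratic cost, so the lack of a common origin squares the cost of meeting.
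\end{abstract}

\section{Introduction}

{\bf The problem and the model.}
Two mobile agents have to find each other while an adversary controls their speeds. Czyzowicz, Labourel and Pelc \cite{CLP} showed that this is possible deterministically in any connected countable graph and, up to an arbitrarily small distance, in the plane. They asked whether the cost can be polynomial in the labels and in the initial distance. For the plane, polynomial cost was later achieved in \cite{BBDDP}, but the right polynomial remained unknown. We determine its degree in the initial distance.

Agents are points in the plane. They have a common compass and unit of length, but no common origin. Their labels are distinct positive integers. An agent knows its own label, and knows nothing about the label or the position of the other agent. It chooses a {\em route}, which is a sequence of segments forming a polygonal line from its starting point. The plane has no landmarks, so the route is determined by the label, up to translation.

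The {\em walk} on this route is chosen by the adversary, as in \cite{DGKKPV,CLP}. The adversary assigns consecutive bounded time intervals to the segments. During each interval it moves the agent continuously, within the segment, from its first endpoint to its second. Any speeds, pauses and reversals are allowed.

We consider two scenarios. In the {\em geometric scenario}, the starting points are arbitrary and the task is {\em approach}: the agents must at some moment be at distance at most 1. In the {\em grid scenario}, the agents start at nodes of the grid $\mathbb Z^2$, every segment is an edge, and the task is {\em rendezvous}: the agents must at some moment occupy the same point, possibly inside an edge. The {\em cost} is the total length of the parts of the two routes covered until the task is accomplished, in the worst case over all walks. The {\em displacement} is the vector from the first starting point to the second. We write $\ell$ for the number of bits of the smaller label. Logarithms are to base 2.

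\medskip\noindent
{\bf Our results.}
We give an algorithm for both scenarios whose cost, for initial distance at most $D$, is
\[
O\big((D\ell)^4\log^8(2\ell)\log^4(2D\ell)\big)
\]
(Theorems \ref{th:grid} and \ref{th:plane}). For fixed labels this is $O(D^4\log^4D)$.

We then show that the exponent 4 is optimal. Any two unbounded routes have cost $\Omega(D^4/\log^4D)$ for all but an arbitrarily small fraction of the displacements in $[-D,D]^2$ (Theorem \ref{th:lower}). The routes may be arbitrary polygonal lines, and the adversary only needs to move the agents forward. It follows that, in both scenarios, every algorithm has cost $\Omega(D^4/\log^4D)$ for some two of any three labels (Corollary \ref{cor:lower}). To our knowledge, no lower bound growing faster than $D^2$ was known.

\medskip\noindent
{\bf Discussion of limitations.}
The lower bound needs three labels. If only two labels exist, one agent can stay still while the other follows a spiral, at cost $O(D^2)$. The bound also uses that the agents do not know $D$, since this is what forces their routes to be unbounded. Finally, it uses the absence of global coordinates, and this is necessary in view of \cite{BCGIL}. Our two bounds differ by a factor $\log^8D$, and we do not claim that the dependence on $\ell$ is optimal.

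\medskip\noindent
{\bf Related work.}
Deterministic rendezvous is surveyed in \cite{Pe}. The asynchronous model comes from De Marco et al.\ \cite{DGKKPV}, who studied the line, the ring and graphs of known size. Further upper and lower bounds for the line appear in \cite{Sta,Barba}. After feasibility was settled in \cite{CLP}, Dieudonn\'e, Pelc and Villain \cite{DPV} obtained, for finite graphs, cost polynomial in $\ell$ and in the number of nodes. Recent lower bounds in terms of the number of nodes are in \cite{Pa}. These results do not bound the cost in terms of $D$.

In the plane and in the grid, polynomial cost was first obtained under extra assumptions. Agents that know their coordinates can meet at cost $O(D^{2+\varepsilon})$ \cite{CCGL}, and even $O(D^2\operatorname{polylog}D)$ \cite{BCGIL}. Agents with unknown but constant speeds were treated in \cite{DP15}. The work closest to ours is that of Bouchard, Bournat, Dieudonn\'e, Dubois and Petit \cite{BBDDP}. They removed these assumptions and obtained cost polynomial in $D$ and $\ell$, of much higher degree than ours. Dieudonn\'e and Pelc \cite{DP14} proved the lower bound $\Omega(D^2+D\ell)$ in the grid, valid even when $D$ is known.

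We use several ideas from this literature. Forcing a meeting on a common path underlies the tunnels of \cite{CLP}. Pushing the other agent along its route, and cancelling many repetitions of a pattern by one traversal of it, are the synchronization tools of \cite{DPV,BBDDP}. Viewing a schedule as a monotone path in the plane of states is familiar from the clairvoyant scheduling problem of \cite{CTW}. The new ingredients are a synchronization scheme working at all scales at once, and the geometric argument for the lower bound.

\section{Preliminary notions and results}

The following form of the pushing principle of \cite{DPV,BBDDP} is the basis of our algorithm.

\begin{proposition}\label{pr:push}
Let $P$ and $Q$ be stretches of consecutive edges in the grid routes of the first and the second agent, respectively. Suppose that $P$ is a subsequence of $Q$, ignoring directions, and that the first agent has completed everything preceding $P$ when the second begins $Q$. Then, by the time the second agent completes $Q$, either the agents have met or the first has completed $P$.
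\end{proposition}

\begin{proof}
If one agent traverses an edge while the other stays in that closed edge, they meet, by the intermediate value theorem. So, unless they meet, induction on $j$ shows that the first agent has completed the $j$th edge of $P$ when the second completes the matching edge of $Q$.
\end{proof}

Let $I=[y,y+d]$, where $y$ and $d\ge1$ are integers. For an integer $x$, the {\em cell} $C_x(I)$ is the path from $(x,y)$ to $(x+1,y)$ given by the compass moves
\[
N^d\,(EWS)^d\,E .
\]
The {\em track} of $I$ is the two-way infinite concatenation of the cells $C_x(I)$. Tracks are invariant under horizontal integer translations. They also have the following two properties.
\begin{itemize}
\item If $J\subseteq I$, then the edge sequence of $C_x(J)$ is a subsequence of that of $C_x(I)$.
\item A track is an image of the real line, so an agent moving along it has a real position that varies continuously. Two agents moving along the same track cannot change their order without meeting.
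\end{itemize}

For the lower bound we need two classical facts about convex sets. Sums of sets are Minkowski sums.

\begin{proposition}\label{pr:convex}
{\rm(a)} (Blaschke, see \cite{YB}) A compact convex set in the plane whose width in every direction is at least $w$ contains a disc of radius $w/3$.

{\rm(b)} (Shapley and Folkman, see \cite{Starr}) Let $V_1,\dots,V_k$ be finite sets in the plane. Every point of $\sum_j\conv V_j$ is a sum $\sum_jv_j$, where $v_j\in\conv V_j$ for all $j$, and $v_j\in V_j$ for all but at most two indices $j$.
\end{proposition}

\section{Rendezvous in the grid scenario}

In this section $D\ge1$ is an integer bounding both coordinates of the displacement in absolute value.

We begin with the idea of the algorithm. Each agent makes passes over growing rectangles, following tracks. A pass over a larger rectangle pushes the other agent through one pass. A pass on the same track pushes it through any number of passes. Moreover, two agents that are on the same track at the same time can use a bit in which their labels differ to force a meeting. To obtain the same track, it is enough to guess the vertical displacement, so there are only $O(D)$ guesses to try.

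The difficulty is to make both agents try the correct guess at the same time. Synchronizing afresh for every guess would add $D$ rows to the rectangle each time. Instead, we place the guesses at the leaves of a binary tree. A node with $2^i$ leaves below it uses only $O(2^i)$ passes and new rows. If the correct guess is one of these leaves, the node reduces the lag between the agents to $O(2^i)$ passes.

\medskip\noindent
{\bf Passes.}
An agent uses coordinates centered at its starting node. If $0\in I$, its {\em station} in column $x$ is the position on the track of $I$ at which the initial run $N^d$ of $C_x(I)$ meets row 0. The route consists of passes numbered $1,2,\dots$ Pass $k$ has an integer {\em center} $c_k$, a half-height $h_k$, and an integer {\em offset} $\xi_k$ with $|\xi_k|\le k$. Put
\[
I_k=[c_k-h_k,\,c_k+h_k],\qquad L_k=-4k^2+\xi_k,\qquad R_k=4k^2+\xi_k,\qquad L_0=R_0=0 .
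\]
In pass $k$, the agent follows the track of $I_k$ forward from its station in column $L_{k-1}$ to that in column $R_k$, and then backward to that in column $L_k$.

Passes are grouped into consecutive {\em blocks}, in the same way for all labels. Every pass $k$ of the block $f,\dots,f'$ has $h_k=f+f'$. Suppose that pass $j$ lies in a block starting at $f$, and that pass $k$ lies in a later block ending at $f''$. Then
\begin{equation}\label{eq:height}
h_k-h_j\ge f''-f+1 .
\end{equation}
In particular, $h_k-h_j$ is at least $k-j$, and at least the length of either block.

\medskip\noindent
{\bf Guesses.}
As in \cite{DFKP}, an agent doubles each bit of its label and appends $01$. It then appends infinitely many zeros, obtaining a sequence $b_1b_2\dots$ The sequences of the two agents differ at some position $p\le2\ell+2$. Let $\pi(p)$ be the Elias $\delta$-code of $p$ \cite{El}. This code is prefix-free, and $2^{|\pi(p)|}=O(p\log^2(2p))$.

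The algorithm works in {\em epochs} $m=2,4,6,\dots$ The {\em nodes} of epoch $m$ are the binary strings $z$ of length at most $m$. The {\em rank} of $z$ is $m-|z|$. Suppose that $z=\pi(p)y$, where $t=m-|\pi(p)|\ge1$. Let $v$ be the number whose $t$ binary digits are $y$ followed by zeros, and put
\[
b(z)=b_p,\qquad c(z)=b_p\,(v-2^{t-1}).
\]
For all other nodes, put $b(z)=c(z)=0$. If $z$ has rank $i$, then
\begin{equation}\label{eq:dev}
|c(z')-c(z)|\le2^i\quad\text{for every node $z'$ extending $z$.}
\end{equation}
Indeed, if $z$ has the above form, then only the last $i$ digits of $v$ can change. Otherwise $c(z)=0$, and $c(z')$ is either zero or defined with some $t<i$.

There are two kinds of blocks. Offsets are zero unless stated otherwise.
\begin{itemize}
\item {\tt Gate}$(z)$, for $z$ of rank $i\ge1$, begins with $6\cdot2^i$ {\em waiting} passes with center $c(z)$. These are followed by $2^{i+1}+1$ {\em scanning} passes, with centers $c(z)-2^i,\dots,c(z)+2^i$. The first gate of an epoch has $u$ additional waiting passes, where $u$ is the number of passes in all earlier epochs.
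\item {\tt Leaf}$(z)$, for $z$ of rank 0, consists of 8 passes with center $c(z)$, of which the first 6 are called waiting passes. If $b(z)=1$, the seventh pass has $\xi_k=k$ and the eighth has $\xi_k=-k$. If $b(z)=0$, these signs are reversed.
\end{itemize}

\begin{tabbing}
xx\=xx\=\kill
{\bf Algorithm} {\tt GridRV} (executed until rendezvous)\\
\>{\bf for} $m=2,4,6,\dots$ {\bf do} {\tt Search}(empty string)\\[4pt]
{\bf procedure} {\tt Search}$(z)$\\
\>{\bf if} $|z|=m$ {\bf then} {\tt Leaf}$(z)$\\
\>{\bf else} {\tt Gate}$(z)$; {\tt Search}$(z0)$; {\tt Gate}$(z)$; {\tt Search}$(z1)$
\end{tabbing}

In epoch $m$ we have $|c_k|\le2^{m+1}<h_k$. Hence $0\in I_k$, and all stations are defined. In the analysis, we compare the rows and columns of the two agents in a common coordinate system.

\begin{lemma}\label{lm:rules}
Let $k>D$ and $1\le j'\le j<k$. Suppose that the agents have not met by the time one of them completes pass $k$, and that the other had completed pass $j'-1$ when this pass began. Then the other agent completes pass $j$ no later than the end of this pass, in each of the following cases:

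{\rm(a)} $j'=j$, and the interval of its pass $j$ is contained in the interval of pass $k$;

{\rm(b)} its passes $j',\dots,j$ all use the same track as pass $k$.
\end{lemma}

\begin{proof}
For $q\ge D$ and $0\le q'<q$, we have $(4q^2-q)-(4q'^2+q')\ge6q-3>D$. Therefore
\begin{equation}\label{eq:cols}
\text{columns $L_{q'},R_{q'}$ of one agent lie strictly between columns $L_q,R_q$ of the other.}
\end{equation}
In case (a), apply this with $q=k-1$ and $q=k$. Every column whose cell is used in the forward part of pass $j$ has its whole cell traversed in the forward part of pass $k$. The same holds for the backward parts. So pass $j$ is a subsequence of pass $k$, and Proposition \ref{pr:push} applies.

In case (b), suppose that the other agent has not completed pass $j$. Then, throughout the backward part of pass $k$, it is on the same track, strictly between the two ends of that part. The order of the agents on the track changes, so they meet, which is a contradiction.
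\end{proof}

\begin{theorem}\label{th:grid}
Algorithm {\tt GridRV} guarantees asynchronous rendezvous in the grid at cost
$O\big((D\ell)^4\log^8(2\ell)\log^4(2D\ell)\big)$.
\end{theorem}

\begin{proof}
Take $p\le2\ell+2$ such that one agent, which we call the first, has $b_p=1$ and the other has $b_p=0$. Let $\eta$ be the vertical coordinate of the displacement. Let $m$ be the least even integer such that $t=m-|\pi(p)|$ satisfies $2^{t-1}>D$. Then $2^m=O(D\ell\log^2(2\ell))$.

The {\em target} is the leaf of epoch $m$ consisting of $\pi(p)$ followed by the $t$ binary digits of $\eta+2^{t-1}$. Call its prefixes {\em good}. At a good node $z$ of rank $i$, the centers $c(z)$ of the two agents differ by at most $2^i$ in common coordinates. Indeed, before $\pi(p)$ is complete they differ by $|\eta|\le D$, and afterwards they differ by $|v-(\eta+2^{t-1})|<2^i$. At the target they coincide. By \eqref{eq:dev}, every pass of {\tt Search}$(z)$ has its center within $2^{i+1}$ of $c(z)$. Consequently,
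\begin{equation}\label{eq:err}
\text{for good $z$, any two passes of {\tt Search}$(z)$ of the two agents have centers within $5\cdot2^i$.}
\end{equation}

Let $T$ be the first moment at which an agent completes epoch $m$. Suppose that the agents have not met by time $T$. Write $S(k,j)$ for the following statement: at every moment up to $T$, if either agent has completed pass $k$, then the other has completed pass $j$. It is trivial for $j\le0$, and it remains true when $k$ increases or $j$ decreases. Lemma \ref{lm:rules}(a) gives the following {\em pushing rule} for $k>D$ and $j<k$. If the centers of pass $k$ of either agent and pass $j$ of the other are within $h_k-h_j$, then $S(k-1,j-1)$ implies $S(k,j)$. In all applications below we have $k>6\cdot2^m>D$.

Call a block with first pass $f$ and with $w$ waiting passes {\em synchronized} if $S(f+w-1,f-1)$ holds. We prove, by induction on $|z|$, that the first block of {\tt Search}$(z)$ is synchronized for every good $z$.

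\smallskip
{\em The root.} Its first gate has waiting passes $u+1,\dots,2u+6\cdot2^m$. Their centers are within $D+2^{m-1}$ of the centers of all earlier passes of the other agent, and the gate has length greater than $6\cdot2^m$. By \eqref{eq:height}, the pushing rule applies to $j$ and $k=u+6\cdot2^m+j$, for $j=1,\dots,u$. So this gate is synchronized.

\smallskip
{\em Passing a gate.} Let $z$ be good, of rank $i\ge1$, and put $n=2^{i+1}+1$. Suppose that a copy of {\tt Gate}$(z)$, with last pass $f'$, is synchronized. Each agent has a scanning pass whose track is exactly the track of the waiting passes of the other agent. When this pass begins, the other agent has completed everything preceding the gate. Lemma \ref{lm:rules}(b) therefore gives
\begin{equation}\label{eq:gate}
S(f',\,f'-n).
\end{equation}
The next block has $6\cdot2^{i-1}\ge n$ waiting passes, and the gate has length greater than $8\cdot2^i$. By \eqref{eq:height} and \eqref{eq:err}, the pushing rule applies to $j=f'-n+d$ and $k=f'+d$, for $d=1,\dots,n$. Hence the next block is synchronized. Applied to the first copy of {\tt Gate}$(z)$, this is the inductive step when $z0$ is good.

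\smallskip
{\em Passing the wrong subtree.} Suppose that $z1$ is good. By the preceding paragraph, it is enough to show that the second copy of {\tt Gate}$(z)$ is synchronized. Let $f'$ be the last pass of the first copy, let $f$ be the first pass of the second, and put $w=6\cdot2^i$. We prove $S(j+w,j)$ for $j=f'-n,\dots,f-1$.

The first of these statements follows from \eqref{eq:gate}, since $w\ge n$. For larger $j$, pass $j$ is either a scanning pass of the first copy or a pass of {\tt Search}$(z0)$. Every block of {\tt Search}$(z0)$ has at most $8\cdot2^{i-1}+1\le w$ passes. In both cases, then, $k=j+w$ lies in a later block than $j$, and $h_k-h_j\ge w$ by \eqref{eq:height}. Both passes belong to {\tt Search}$(z)$, so by \eqref{eq:err} the pushing rule applies. For $j=f-1$ we obtain the required statement. This completes the induction.

\smallskip
{\em The meeting.} Let $f,\dots,f+7$ be the passes of the target. This block is synchronized, and both agents use the same track in it. From the first moment at which an agent completes pass $f+5$ until the first moment at which an agent completes the block, both are on this track. Their order on it stays fixed, so we may call them the left and the right agent.

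Their bits $b(z)$ differ. Hence, for some $k\in\{f+6,f+7\}$, the left agent has $\xi_k=k$ and the right agent has $\xi_k=-k$. Consider the first moment at which either the left agent reaches its station $R_k$ in pass $k$, or the right agent completes pass $k$. Both agents are then within passes $f,\dots,k$. By \eqref{eq:cols} and $k>D$, column $R_k$ of the left agent is to the right of all stations of the right agent in these passes. Likewise, column $L_k$ of the right agent is to the left of all stations of the left agent in these passes. In either case the order of the agents has been reversed. This contradiction shows that they meet by time $T$.

\smallskip
{\em The cost.} Apart from the additional waiting passes, a call of {\tt Search} at rank $i$ makes $P_i$ passes, where $P_0=8$ and $P_i=2P_{i-1}+2(8\cdot2^i+1)$. Thus $P_m=O(m2^m)$. The number $K_m$ of passes up to the end of epoch $m$ satisfies $K_m=2K_{m-2}+P_m$, and so $K_m=O(m2^m)$. Each of these passes has width $O(K_m^2)$ and height $O(K_m)$. The cost is therefore $O(K_m^4)$, which gives the stated bound.
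\end{proof}

\section{Approach in the geometric scenario}

The upper bound carries over to the plane by the reduction of \cite{DP15}, which we recall.

\begin{theorem}\label{th:plane}
Algorithm {\tt GridRV} guarantees asynchronous approach, for agents starting at arbitrary points of the plane at distance at most $D$, where $D\ge1$, at cost $O\big((D\ell)^4\log^8(2\ell)\log^4(2D\ell)\big)$.
\end{theorem}

\begin{proof}
Translate the walk of the second agent by a vector of length at most $\sqrt2/2$, so that the displacement has integer coordinates. The translated walk meets the walk of the first agent, by Theorem \ref{th:grid}. At that moment the actual agents are at distance less than 1.
\end{proof}

The rest of this section shows that the exponent 4 cannot be lowered. A set of vectors is {\em separated} if any two of its members differ by at least 30 in some coordinate.

\begin{theorem}\label{th:lower}
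For every $\gamma>0$ there is $c>0$ such that the following holds for all sufficiently large $D$. Take any two unbounded routes, and any separated set $\cG\subseteq[-D,D]^2$ of at least $\gamma D^2$ displacements of length greater than 1. For some displacement in $\cG$, the routes do not guarantee approach at cost at most $cD^4/\log^4D$.
\end{theorem}

Here is an outline. Approach can be forced only if the two agents draw almost the same set, since otherwise one of them can be parked at a point that the other misses. Each displacement needs its own moment of agreement. This makes the drawn sets grow to diameter $\Omega(D^2)$ and, at unit thickness, to area $\Omega(D^3)$. An abandoned point is also a hiding place, which suggests that these sets must be retraced about $D$ times. However, agents with a positive range of vision may abandon a region by retreating from it one unit at a time. We show that such a retreat inflates the drawn sets, and that the inflation cancels the saving.

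\medskip\noindent
{\bf States and traces.}
Parametrize the routes by length as $\alpha,\beta:[0,\infty)\to\mathbb R^2$, with $\alpha(0)=\beta(0)=0$. We refer to the parameters as {\em times}. The {\em traces} are $A_s=\alpha([0,s])$ and $B_t=\beta([0,t])$. Let $\disc(r)$ be the closed disc of radius $r$ centered at the origin. Write $X\near{r}Y$ if $X\subseteq Y+\disc(r)$.

Assume that $D\ge30$, and that approach is guaranteed at cost at most $N$ for every $g\in\cG$. For displacement $g$, the agents in {\em state} $(s,t)$ are at $\alpha(s)$ and $g+\beta(t)$. A state is {\em reachable} if it is joined to $(0,0)$ by a continuous path, nondecreasing in both coordinates, along which the agents stay at distance greater than 1. The adversary can follow any such path, so reachable states satisfy $s+t\le N$.

Let $s_g$ and $t_g$ be the suprema of the two coordinates of reachable states. From a reachable state, either agent can move a little further. Hence reachable states have $s<s_g$ and $t<t_g$. Also, every $s<s_g$ and every $t<t_g$ occurs in some reachable state.

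\begin{lemma}\label{lm:trace}
If $(s,t)$ is reachable, then $\alpha(s)$ is within distance 1 of $g+\beta([t,t_g])$, and $g+\beta(t)$ is within distance 1 of $\alpha([s,s_g])$. Consequently,
\[
A_{s_g}\near1 g+B_{t_g}\near1 A_{s_g}.
\]
\end{lemma}

\begin{proof}
If the first assertion failed, the adversary could hold the first agent at $\alpha(s)$ and advance the second to time $t_g$. But $(s,t_g)$ is not reachable. The second assertion is symmetric. The inclusions follow by compactness.
\end{proof}

\medskip\noindent
{\bf Boxes.}
For a compact set $X$, let $\bx(X)\in\mathbb R^4$ list the maxima of $x_1,-x_1,x_2,-x_2$ over $(x_1,x_2)\in X$. Translating $X$ by $g$ adds $\hat g=(g_1,-g_1,g_2,-g_2)$ to its box. For boxes, inequalities and maxima are taken coordinatewise, and distances are in the maximum norm. Note that $X\near1Y$ implies $\bx(X)\le\bx(Y)+1$.

The {\em level} of an agent at a given time is the sum of the four coordinates of the box of its trace. It is nondecreasing and 2-Lipschitz in time, and it tends to infinity because the route is unbounded. The boxes of an agent are nested, so they are determined by their levels. Let $a(y)$ and $b(y)$ be the boxes of the traces $A_s$ and $B_t$ at level $y$. They are nondecreasing in $y$, and their coordinates sum to $y$. Hence $a$, $b$ and $a-b$ are 1-Lipschitz.

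Say that $g$ is {\em aligned} at level $y$ if $a(y)-b(y)$ is within 10 of $\hat g$. Since $\cG$ is separated,
\begin{equation}\label{eq:sep}
\text{levels at which distinct members of $\cG$ are aligned differ by at least 10.}
\end{equation}
By Lemma \ref{lm:trace}, the levels of the agents at times $s_g$ and $t_g$ differ by at most 4, and $g$ is aligned at the level of the first agent at time $s_g$.

Say that $g$ is {\em due} at level $x$ if there are times $s,t,s',t'$ with the following two properties. First, $x$ is the larger of the levels of the agents at times $s$ and $t$. Second, both $\bx(A_{s'})$ and $\bx(g+B_{t'})$ are within 1 of
\[
J=\max\big(\bx(A_s),\,\bx(g+B_t)\big).
\]
For example, Lemma \ref{lm:trace} shows that these conditions hold with $s=s'=s_g$ and $t=t'=t_g$.

\begin{lemma}\label{lm:due}
Only $O(D+\lambda)$ members of $\cG$ are due at some level in a given interval of length $\lambda$.
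\end{lemma}

\begin{proof}
Let $g$ be due at $x$, and let $y\ge x$ be the sum of the coordinates of $J$. The levels at times $s'$ and $t'$ are within 4 of $y$. Hence $a(y)$ and $b(y)+\hat g$ are both within 5 of $J$, and $g$ is aligned at $y$. By monotonicity,
\[
J\le\max\big(a(x),b(x)+\hat g\big)\le\max\big(a(y),b(y)+\hat g\big)\le J+5 .
\]
So $y$ is within $4D+20$ of the sum of the coordinates of $\max(a(x),b(x))$. This sum varies by at most $2\lambda$ as $x$ ranges over the given interval. Now apply \eqref{eq:sep}.
\end{proof}

\medskip\noindent
{\bf Retreating from a point.}
Say that $g$ {\em fits} the interval $[s,s']$ if
\[
A_s\near1g+B_t\near1A_{s'}\quad\text{for some $t$.}
\]
In that case $g$ also fits every larger interval. The next lemma describes how the agents can leave the vicinity of a point.

\begin{lemma}\label{lm:retreat}
Let $g\in\cG$, let $z=\alpha(u)$ with $u\le s_g$, and let $\kappa$ be a positive integer. Call a {\em visit} a time $s\le s_g$ of the first agent, or $t\le t_g$ of the second, at which that agent is within distance $6\kappa+1$ of $z$. Then at least one of the following holds:

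{\rm(i)} $g$ is due at a level within 4 of the level of some visit;

{\rm(ii)} the first agent has visits $u_0\le u_1\le\dots\le u_\kappa$, with $u_0\ge u$, such that $g$ fits every interval $[u_{i-1},u_i]$.
\end{lemma}

\begin{proof}
Write $\tilde\beta=g+\beta$ and $\tilde B_t=g+B_t$. For $r=1,\dots,6\kappa+1$, let $s_r$ be the last time in $[0,s_g]$ at which $\alpha$ is within distance $r$ of $z$. Define $t_r\in[0,t_g]$ in the same way for $\tilde\beta$; it exists by Lemma \ref{lm:trace}. Both sequences are nondecreasing. If some $s_r$ equals $s_g$, or some $t_r$ equals $t_g$, then (i) holds. So assume that this does not happen.

We first prove a {\em catching-up property} for the pair $(s_r,t_{r+1})$. Let $t^+$ be the least time with $t^+\ge t_{r+1}$ and $A_{s_r}\near1\tilde B_{t^+}$. It exists by Lemma \ref{lm:trace}. We claim that
\begin{equation}\label{eq:catch}
\tilde\beta\big((t_{r+1},t^+]\big)\near1A_{s_r}.
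\end{equation}
By Lemma \ref{lm:trace}, if $(s_r,t)$ is reachable, then $\tilde\beta$ comes within $r+1$ of $z$ at some time in $[t,t_g]$. Thus every reachable state $(s_r,t)$ has $t\le t_{r+1}$.

Suppose that \eqref{eq:catch} fails. By continuity, there is $\tau\in(t_{r+1},t^+)$ such that $\tilde\beta(\tau)$ is at distance greater than 1 from $A_{s_r}$. By the minimality of $t^+$, there is $s\le s_r$ such that $\alpha(s)$ is at distance greater than 1 from $\tilde B_\tau$. A path to a reachable state with first coordinate $s_r$ passes through a state $(s,t)$ with $t\le t_{r+1}$. From there, hold the first agent and advance the second to $\tau$. Then hold the second and advance the first to $s_r$. This reaches $(s_r,\tau)$ with $\tau>t_{r+1}$, a contradiction. So \eqref{eq:catch} holds. The same argument, with the agents exchanged, applies to the pair $(t_r,s_{r+1})$.

Now let $1\le r\le6\kappa-2$, and suppose that $\tilde B_{t_r}\near1A_{s_{r+3}}$ fails. We show that (i) holds. Put
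\[
J=\max\big(\bx(A_{s_{r+1}}),\,\bx(\tilde B_{t_{r+2}})\big).
\]
Catching up for $(s_{r+1},t_{r+2})$ gives a time $t'$ such that $\bx(\tilde B_{t'})$ is within 1 of $J$.

Catching up for $(t_r,s_{r+1})$ lasts beyond $s_{r+3}$, by our supposition. Hence $\alpha((s_{r+1},s_{r+3}])\near1\tilde B_{t_r}$. Catching up for $(t_{r+2},s_{r+3})$ gives a time $s'\ge s_{r+3}$ with $\tilde B_{t_{r+2}}\near1A_{s'}$ and $\alpha((s_{r+3},s'])\near1\tilde B_{t_{r+2}}$. Altogether $\alpha((s_{r+1},s'])\near1\tilde B_{t_{r+2}}$, and so $\bx(A_{s'})$ is also within 1 of $J$. Thus $g$ is due at the level of one of the visits $s_{r+1}$ and $t_{r+2}$, and (i) holds.

The same is true with the agents exchanged. Therefore, if (i) fails, then $\tilde B_{t_r}\near1A_{s_{r+3}}$ and $A_{s_r}\near1\tilde B_{t_{r+3}}$ for all $1\le r\le6\kappa-2$. This gives (ii) with $u_i=s_{6i+1}$.
\end{proof}

\medskip\noindent
{\bf Inflation.}
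Suppose that all vectors of a nonempty set $F\subseteq\cG$ fit $[s,s']$. Choose a witnessing time for each of them, and let $g'$ have the earliest one, $t'$. If $g\in F$ has witnessing time $t$, then
$A_s\near1g'+B_{t'}\subseteq g'+B_t\near1A_{s'}+g'-g$. Hence
\begin{equation}\label{eq:shift}
A_s+(F-g')\near2A_{s'} .
\end{equation}

Fix a time $\sigma>0$, and let $W$ be the diameter of $A_\sigma$. For $\sigma'\ge\sigma$, let $\nu(\sigma')$ be the largest size of a subset of $A_{\sigma'}$ whose points are at distance greater than $10D$ from each other and from $A_\sigma$. A {\em system} is a finite sequence of intervals, each ending no later than the next begins, and each fitted by at least $D$ members of $\cG$. Its {\em weight} is $\sum_j\omega_j$, where $\omega_jD$ is the number of members fitting the $j$th interval.

\begin{lemma}\label{lm:inflate}
Every system contained in $[\sigma,\sigma']$ has weight $O\big(D+\nu(\sigma')D^2/W\big)$.
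\end{lemma}

\begin{proof}
Let $V_j$ be the set $F-g'$ given by \eqref{eq:shift} for the $j$th interval. It is separated, has $\omega_jD$ points, and has diameter at most $3D$. Also $1\le\omega_j\le D$. Suppose that $V_j$ lies in a strip of width $w$. The discs of radius 15 around its points have disjoint interiors and lie in a rectangle with sides $w+30$ and $3D+30\le4D$. So $700\,\omega_jD\le4D(w+30)$, which gives $w\ge12\omega_j$. By Proposition \ref{pr:convex}(a), $\conv V_j$ contains a disc of radius $4\omega_j$.

Split the system into $q$ consecutive groups, each of weight between $6D$ and $7D$, and a remainder of weight less than $6D$. Consider a group extending from time $s$ to time $s'$. It has at most $7D$ intervals. With sums taken over the group, repeated use of \eqref{eq:shift} gives
\[
A_s+\sum V_j\near{14D}A_{s'} .
\]
By Proposition \ref{pr:convex}(b), $\sum\conv V_j\near{6D}\sum V_j$. Moreover, $\sum\conv V_j$ contains a disc of radius $24D$. So a translate of $A_s+\disc(24D)$ is contained in $A_{s'}+\disc(20D)$. Applying this to the groups in turn, we find that
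\[
\text{a translate of }A_\sigma+\disc\big((20+4q)D\big)\text{ is contained in }A_{\sigma'}+\disc(20D).
\]

We now compare areas, assuming $q\ge3$. Let $X=A_\sigma+\disc(30D)$. Every point of $A_{\sigma'}$ is within $10D$ of $A_\sigma$ or of one of the $\nu(\sigma')$ points of a largest set in the definition of $\nu$. So the containing set has area at most $\area(X)+900\pi\,\nu(\sigma')D^2$.

Take a segment joining two points of $A_\sigma$ at distance $W$. Since $A_\sigma$ is connected, every line that crosses this segment perpendicularly meets $X$. Adding $\disc((4q-10)D)$ extends the intersection of such a line with $X$ by at least $(4q-10)D$ at both ends. So the contained set has area at least $\area(X)+2(4q-10)DW$.

It follows that $q=O(1+\nu(\sigma')D/W)$. The weight of the system is at most $7D(q+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Constants may now depend on $\gamma$. We may assume that $N\le D^4/\log^4D$. We prove that $N=\Omega(D^4/\log^4D)$.

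\smallskip
{\em Choosing a period.} Order $\cG$ by increasing $s_g$. By \eqref{eq:sep}, the levels of the first agent at consecutive times $s_g$ differ by at least 10. Let $M=\lfloor|\cG|/3\rfloor$. Let $\sigma$ and $\sigma_0$ be the times $s_g$ of the $M$th and the $2M$th vector. The level at time $\sigma$ is $\Omega(D^2)$, so $W=\Omega(D^2)$. Between $\sigma$ and $\sigma_0$, some side of the box advances by $\Omega(D^2)$. Choosing points of the route at spacing $11D$ in that direction shows that $\nu(\sigma_0)=\Omega(D)$.

From the remaining vectors form $m=2\lceil5\log D\rceil$ consecutive {\em batches}, each of size
\[
n=\lfloor M/m\rfloor=\Theta(D^2/\log D).
\]
Let $\sigma_k$ be the time $s_g$ of the last vector of batch $k$. Since $\nu(\sigma_0)\ge1$ and $\nu(\sigma_m)\le N+1<D^5$, there is $k\le m-2$ with $\nu(\sigma_{k+2})\le2\nu(\sigma_k)$. Put $\nu=\nu(\sigma_k)=\Omega(D)$ and $\sigma'=\sigma_{k+2}$.

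For $s\in[\sigma,\sigma']$, let $\varphi(s)$ be the supremum of the weights of systems contained in $[\sigma,s]$. This function is nondecreasing. By Lemma \ref{lm:inflate},
\[
H:=\varphi(\sigma')=O(\nu).
\]
An interval $[s,s']\subseteq[\sigma,\sigma']$ fitted by at least $D$ vectors can be appended to any system in $[\sigma,s]$. Therefore
\begin{equation}\label{eq:clock}
\text{at most }D\big(1+\varphi(s')-\varphi(s)\big)\text{ members of $\cG$ fit }[s,s'].
\end{equation}
Call $\varphi(s')-\varphi(s)$ the {\em increment} of $[s,s']$. An interval is {\em light} if its increment is at most 1, and {\em heavy} otherwise.

\smallskip
{\em Many points are visited in this period.} By Lemma \ref{lm:trace}, all vectors of batch $k+1$ fit $[\sigma_k,\sigma_{k+1}]$. Apply \eqref{eq:shift} to the $\nu$ points of a largest set in the definition of $\nu(\sigma_k)$. Each of these points has $n$ translates, and each translate is within 2 of a point of $A_{\sigma_{k+1}}$. Choose one such point for each translate, and call the resulting set $Z$.

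The translations are separated, and their lengths and pairwise differences are at most $3D$. Hence $Z$ consists of $\nu n$ points at mutual distance at least 26, none of which lies in $A_\sigma$. In particular,
\begin{equation}\label{eq:Z}
Z\subseteq\alpha\big((\sigma,\sigma_{k+1}]\big),\qquad |Z|=\nu n\le N .
\end{equation}

\smallskip
{\em Most retreats are short.} Fix $z\in Z$, and apply Lemma \ref{lm:retreat} to every $g$ in batch $k+2$, with a value of $\kappa$ chosen below. For each $g$ satisfying (ii), fix the $\kappa$ intervals that it provides. They lie in $[\sigma,\sigma']$. We count the heavy ones, over all these $g$.

For integers $i,j\ge0$ with $2^i<H$ and $j2^i\le H$, consider the intervals $[s,s']$ with increment in $(2^i,2^{i+1}]$ and with $\varphi(s)\in[j2^i,(j+1)2^i)$. Each $g$ has at most one of them. All of them lie in a single interval of increment at most $3\cdot2^i$, which all their vectors fit. By \eqref{eq:clock}, there are at most $4\cdot2^iD$ of them. Summing over $j$ gives at most $8DH$, and summing over $i$ gives $O(D\nu\log D)$ heavy intervals in total.

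We can therefore choose an integer
\[
\kappa=\Theta(D\nu\log D/n)=\Theta(\nu\log^2D/D),
\]
the same for all $z$, so that at most $n/2$ vectors have $\kappa$ heavy intervals. Put $\rho=6\kappa+1$. By \eqref{eq:Z} and the assumption on $N$, we have $\nu=O(D^2/\log^3D)$. So $\rho\le D$ for large $D$.

Consequently, there are at least $\nu n^2/2$ pairs $(z,g)$, with $z\in Z$ and $g$ in batch $k+2$, for which some agent has a visit within distance $\rho$ of $z$ of one of the following types:
\begin{enumerate}
\item[(A)] $g$ is due at a level within 4 of the level of the visit;
\item[(B)] the visit is made by the first agent and begins a light subinterval of $[\sigma,\sigma']$ that $g$ fits.
\end{enumerate}

\smallskip
{\em Counting the visits.} For each agent, cut $[0,N]$ into $O(N/\rho)$ pieces of length at most $\rho$. Charge each of the above pairs $(z,g)$ to $(P,g)$, where $P$ is a piece containing its visit. The points $z$ charged to a fixed $(P,g)$ lie in a disc of radius $2\rho$, so there are $O(\rho^2)$ of them.

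The level varies by at most $2\rho\le2D$ on a piece. By Lemma \ref{lm:due}, a piece receives charges of type (A) from $O(D)$ vectors. The light intervals beginning in a piece $P$, one for each vector making a charge of type (B), lie in a single interval of increment at most $1+\delta_P$. Here $\delta_P$ is the increment of $P\cap[\sigma,\sigma']$. By \eqref{eq:clock}, there are at most $D(2+\delta_P)$ such vectors. The numbers $\delta_P$ sum to at most $H$.

So $O(DN/\rho+DH)$ pairs $(P,g)$ receive a charge. Since $\rho H=O(D\nu)=O(N)$ by \eqref{eq:Z}, this number is $O(DN/\rho)$. We conclude that
\[
\nu n^2/2=O(\rho^2\cdot DN/\rho)=O(N\nu\log^2D).
\]
Hence $N=\Omega(n^2/\log^2D)=\Omega(D^4/\log^4D)$.
\end{proof}

\begin{corollary}\label{cor:lower}
For every $\varepsilon>0$ there is $c>0$ with the following property. For every deterministic algorithm for asynchronous approach in the plane, and among any three labels, there are two such that, for all sufficiently large $D$, the cost exceeds $cD^4/\log^4D$ for all but a fraction $\varepsilon$ of the displacements in $[-D,D]^2$. The fraction may be measured by area or by the number of integer points. The same holds for rendezvous in the grid, with integer displacements.
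\end{corollary}

\begin{proof}
Two agents with bounded routes never approach if they start far enough apart. So two of the three labels have unbounded routes. Apply Theorem \ref{th:lower} to these routes with $\gamma=\varepsilon/1000$.

Consider the displacements in $[-D,D]^2$ that have length greater than 1 and cost at most $cD^4/\log^4D$. A maximal separated subset of them has fewer than $\gamma D^2$ members, and the open squares of side 60 centered at these members cover all of them. Together with the unit disc, these squares have area less than $4\varepsilon D^2$ and contain fewer than $4\varepsilon D^2$ integer points, for large $D$. This proves the claim for the plane. Routes in the grid are routes in the plane, and rendezvous implies approach, so the claim for the grid follows.
\end{proof}

\section{Conclusion}

We showed that, for a fixed set of at least three labels, the optimal cost of asynchronous approach in the plane and of asynchronous rendezvous in the grid lies between $\Omega(D^4/\log^4D)$ and $O(D^4\log^4D)$. For the plane, this gives the exact exponent of the initial distance in the question raised in \cite{CLP}. Comparison with \cite{BCGIL} shows that, up to logarithmic factors, agents without global coordinates pay the square of the cost paid by agents that have them.

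The logarithmic factors and the optimal dependence on the labels remain open. Our algorithm also relies on the absence of obstacles, since every track must be available to both agents. The terrains of \cite{CLP} thus suggest the following question.
\begin{quotation}
Can two agents approach asynchronously in an unknown terrain with obstacles at a cost polynomial in $\ell$ and in the length of a shortest path of unit clearance between them, and if so, is the exponent still 4?
\end{quotation}

\end{document}
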